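\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathrm{sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Short Proofs for Topological Interference Management with Transmitter Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yi and Gesbert studied partially connected networks whose transmitters share messages but know only the topology. They showed that a regular network with $d$ links per receiver, if not fully connected, supports $\frac{2}{d+1}$ symmetric degrees of freedom (DoF), that this is optimal for $d=2$, and that time division is optimal exactly when the transmit sets are nested. We prove these statements from two elementary lemmas. The first sends each round of a link schedule on its own tone. The second lets an observer with one or two antennas imitate several receivers in turn. No compound channel, parity distinction, noise perturbation lemma or index coding result is needed. The same lemmas give all the other achievability theorems and optimality results of that work, and settle the case $d=K-1$ under Rayleigh fading.
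\end{abstract}

\section{Introduction}
When the receivers of a network are statistically identical and there is no channel state information at the transmitters (CSIT), all users must share a single degree of freedom (DoF) \cite{JG}. Missing links break this symmetry. Topological interference management (TIM) asks how much can be gained from knowing which links are missing, and has been studied through interference alignment and index coding \cite{CBIA,TIM,NA}.

Yi and Gesbert \cite{YG} added transmitter cooperation, by giving each message to all transmitters that its receiver can hear. Their main result, the characterization announced in their abstract, has three parts \cite[Theorem 4, Corollaries 3 and 4]{YG}. A $(K,d)$-regular network with $d<K$ achieves symmetric DoF $\frac2{d+1}$. This value is optimal for $d=2$. In an arbitrary network, $\frac1K$ is optimal if and only if the transmit sets are nested.

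Most of the labor in \cite{YG} lies in the two converses. The first introduces compound receivers, as was done for four cells in \cite{CBIA}, inverts a channel matrix for the whole network up to bounded noise, and treats even and odd $K$ separately. The second passes through channel enhancement, the network equivalence theorem, an index coding bound, and an analysis of shortest cycles in a demand graph. We replace each converse by one subtraction.

The ingredients have precedents. The pairing of links that we use in regular networks is that of \cite{YG}, and the value $\frac2{d+1}$ per receiver appeared earlier for infinite X networks \cite[Theorem 7]{MCJ}. Lemma~\ref{lem:tones} is the wireless form of local coloring with an MDS code \cite{SDL}. Lemma~\ref{lem:obs} is a noise-exact form of the generator argument of \cite{NA} and \cite[Theorem 2]{YG}, and is related to \cite[Lemma 4]{EAV}. In \cite{YG} that argument is applied to triangular and three-cell networks, but is set aside as loose for regular ones. El Gamal \cite{EG1} later recovered every third message of a Wyner network from the two neighboring receivers, using a rank argument restricted to linear schemes but allowing any message assignment. He also discussed a nested three-user example. Our main observation is that the generator argument, applied to three consecutive receivers, is already tight for every $K\ge3$ and for all codes.

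The paper is arranged as follows.
\begin{itemize}
\item Section III reduces achievability to counting the rounds of a schedule that a receiver hears. This gives the regular case (Theorem~\ref{thm:reg}) and the four other achievability theorems of \cite{YG} (Theorem~\ref{thm:arb}).
\item Section IV proves the two converses (Theorems~\ref{thm:wyner} and~\ref{thm:tdma}). It also solves three-cell networks without enumerating them, and adds the case $d=K-1$.
\end{itemize}
The proof of the main result is contained in Appendices A--E. The general outer bounds \cite[Theorems 2, 5 and 8]{YG}, which serve there as tools, are neither used nor reproved.

\underline{\bf Notation}: We write $[K]=\{1,\dots,K\}$. A signal without a time index stands for its whole sequence over a codeword. Constants in $O(1)$ depend on neither the power nor the code.

\section{System Model}
\subsection{Channel Model}
There are $K$ transmitters and $K$ receivers, each with one antenna. Receiver $j$ hears a nonempty set $\Tc_j\subseteq[K]$ of transmitters:
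\begin{equation}
Y_j(t)=\sum_{i\in\Tc_j}h_{ji}(t)X_i(t)+Z_j(t).
\end{equation}
The noise is white, circularly symmetric Gaussian with unit variance, and $\E|X_i(t)|^2\le P$. The gains are constant within a block and are i.i.d.\ across links and blocks, with a continuous distribution. We assume $\E\log(1+|h|^2)<\infty$, since otherwise a single link has infinite capacity. No symmetry of the distribution is needed. The gains are known to the receivers only, and $H_j$ denotes those on the links into Receiver $j$.

Receiver $j$ wants a uniform message $W_j$ of rate $R_j$. The messages, gains and noises are independent. The signal $X_i$ is a function of the messages $W_j$ with $i\in\Tc_j$. In particular,
\begin{equation}\label{eq:key}
i\notin\Tc_j\quad\Longrightarrow\quad X_i\text{ does not depend on }W_j .
\end{equation}

For the coherence time $\tau_c$ we follow the convention of \cite[Section 2.2]{CBIA}: a scheme may use any block length up to $\tau_c$, and a converse must hold for every block length. Thus $\tau_c\ge\ell$ means that each frame of $\ell$ slots sees one channel realization, which is how the proofs in \cite{YG} use this hypothesis. Remark~\ref{rem:rigid} treats block boundaries that are fixed in advance.

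\subsection{Definitions}
\begin{definition}[Symmetric DoF]
Let $R_\sym(P)$ be the supremum of the rates that all users can achieve simultaneously with vanishing error probability. Then $d_\sym=\limsup_{P\to\infty}R_\sym(P)/\log P$.
\end{definition}

\begin{definition}[Regular Network]
A network is {\bf $(K,d)$-regular} if, after relabeling transmitters and receivers, $\Tc_j=\{j,\dots,j+d-1\}$ for all $j$, with indices modulo $K$. The case $d=2$ is the cyclic Wyner network.
\end{definition}

\section{A Scheduling Perspective}
\subsection{Interference Alignment via Tones}
\begin{definition}[Round]
A {\bf round} is a set of links such that $i'\notin\Tc_j$ for any two different links $i\to j$ and $i'\to j'$ in it. It {\bf serves} the receivers of its links. Receiver $k$ {\bf hears} the round if one of the round's transmitters lies in $\Tc_k$.
\end{definition}

Orthogonal access spends one slot on each round. With coherence, a receiver need only pay for the rounds that it hears.

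\begin{lemma}[Achievable DoF via Tones]\label{lem:tones}
Suppose that a list of $N$ rounds serves every receiver at least $m$ times. Then $d_\sym\ge m/N$ for every $\tau_c$. If no receiver hears more than $\ell$ of the rounds, then $d_\sym\ge m/\ell$ for $\tau_c\ge\ell$.
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

\begin{theorem}[Achievable DoF for Regular Networks]\label{thm:reg}
A $(K,d)$-regular network has $d_\sym\ge\frac2{d+1}$ if $d\le K-1$ and $\tau_c\ge d+1$. If $d=K$, it has $d_\sym\ge\frac1K$.
\end{theorem}
\begin{proof}See Appendix B.\end{proof}

\begin{example}\normalfont
Let $(K,d)=(5,3)$, let $\omega$ be a primitive fifth root of unity, and let $a_j,b_j$ be symbols for Receiver $j$. Transmitter $i$ sends $a_i\omega^{it}+b_{i-2}\,\omega^{(i+1)t}$ for $t=0,1,2,3$. Up to noise, Receiver 1 obtains
\[
h_{11}a_1\,\omega^{t}+(h_{11}b_4+h_{12}a_2)\,\omega^{2t}+(h_{12}b_5+h_{13}a_3)\,\omega^{3t}+h_{13}b_1\,\omega^{4t}.
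\]
Four samples separate four tones, and the two outer tones carry $a_1$ and $b_1$ alone.\hfill$\square$
\end{example}

\subsection{Arbitrary Topologies}
For a set $\Pc$ of receivers and $j\in\Pc$, put $\Dc_j(\Pc)=\Tc_j\setminus\bigcup_{k\in\Pc\setminus\{j\}}\Tc_k$. Call $\Pc$ \emph{proper} if all these sets are nonempty. A pair $\{j,k\}$ is proper exactly when neither of $\Tc_j,\Tc_k$ contains the other. The proper pairs are the edges of the \emph{alignment-feasible graph} of \cite{YG}.

\begin{theorem}[Achievable DoF for Arbitrary Topologies]\label{thm:arb}
Let proper sets $\Pc_1,\dots,\Pc_N$ cover every receiver at least $m$ times. Let $A$ be a binary $K\times N$ matrix such that
\begin{equation}\label{eq:A}
\Dc_j(\Pc_s)\not\subseteq\bigcup_{k:A_{ks}=1}\Tc_k\qquad\text{for all }s\in[N],\ j\in\Pc_s,
\end{equation}
and let $q=\min_k\sum_sA_{ks}$. Then $d_\sym\ge\frac mN$ for every $\tau_c$, and $d_\sym\ge\frac m{N-q}$ for $\tau_c\ge N-q$.
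\end{theorem}
\begin{proof}See Appendix F.\end{proof}

\begin{remark}\normalfont
The alignment non-conflict matrices of \cite{YG} satisfy \eqref{eq:A}, because their construction erases each column that violates it. The remaining achievability theorems of \cite{YG} are therefore special cases.
\begin{itemize}
\item The edges of a Hamiltonian cycle in the alignment-feasible graph ($N=K$, $m=2$) give $\frac2K$ and $\frac2{K-q}$. A perfect matching ($N=K/2$, $m=1$) gives $\frac2K$. This is their Theorem 3.
\item A partition into $\kappa$ proper sets gives $\frac1\kappa$ and $\frac1{\kappa-q}$. This is their Theorem 6.
\item The supremum of $m/N$ over all covers is the reciprocal of the fractional covering number of the hypergraph of proper sets. This is their Theorem 7.
\item Rounds are the independent sets in the square of the line graph of the topology. A coloring of that square with $N$ colors, in which the links into each receiver get $m$ colors in total, is thus a list as in Lemma~\ref{lem:tones}. So the reciprocal of the fractional selective chromatic number is achievable. This is their Theorem 1.
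\end{itemize}
\end{remark}

\begin{remark}\label{rem:rigid}\normalfont
If blocks have length exactly $\tau_c$ and every slot is counted, frames of $d+1$ slots can leave a remainder, a case that the proof in \cite{YG} does not address. Appendix H shows that $\frac2{d+1}$ is still achievable whenever $d+1$ divides $K\tau_c$. It also shows that for $d=2$ linear schemes stay strictly below $\frac23$ in all other cases, such as $K=\tau_c=4$. For linear schemes, including that of \cite{YG}, the convention of Section II therefore cannot be dropped. We make no claim about nonlinear schemes in those cases.
\end{remark}

\section{An Observer Perspective}
\subsection{Outer Bound via Imitation}
\begin{definition}[Observer]
An {\bf $M$-antenna observer} knows $G$ and sees $O(t)=G(t)X(t)+\bar Z(t)\in\CC^M$, where $X=(X_1,\dots,X_K)^{\mathsf T}$. Each entry of $G$ is zero or is distributed as the gain sequence of a link. The noise $\bar Z$ is circularly symmetric Gaussian, i.i.d.\ in time, with a fixed nonsingular covariance. The messages, $G$ and $\bar Z$ are independent. The observer {\bf imitates} Receiver $k$ if it computes a pair $(Y',H')$ such that $(W_k,Y',H')$ is distributed as $(W_k,Y_k,H_k)$.
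\end{definition}

\begin{lemma}[Outer Bound via Imitation]\label{lem:obs}
Let $k_1,\dots,k_p$ be distinct receivers. Suppose that for each $r\in[p]$, an $M$-antenna observer can imitate Receiver $k_r$ when it is given all messages except $W_{k_r},\dots,W_{k_p}$. Then achievable rates satisfy
\[
R_{k_1}+\dots+R_{k_p}\le M\log P+O(1).
\]
\end{lemma}
\begin{proof}See Appendix C.\end{proof}

\subsection{The Optimality of Interference Alignment}
\begin{theorem}[Optimal DoF of Cyclic Wyner Networks]\label{thm:wyner}
In a $(K,2)$-regular network with $K\ge3$, any three consecutive receivers have sum rate at most $2\log P+O(1)$, for every $\tau_c$. Hence $d_\sym=\frac23$ for $\tau_c\ge3$. For $K=2$, $d_\sym=\frac12$.
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

\subsection{The Optimality of Interference Avoidance}
Let $\Rc_i=\{j:i\in\Tc_j\}$. The \emph{demand graph} considered in \cite{YG} has an arc from each message to its receiver, and an arc from Receiver $k$ to $W_j$ whenever $j\in\bigcup_{i\notin\Tc_k}\Rc_i$.

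\begin{theorem}[Optimality of Time Division]\label{thm:tdma}
For every topology and every $\tau_c$, the following are equivalent:
\begin{enumerate}
\item $d_\sym=\frac1K$;
\item the sets $\Tc_j$ are totally ordered by inclusion, that is, the alignment-feasible graph has no edge;
\item the demand graph is acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix E.\end{proof}

Fully connected networks and triangular networks ($\Tc_j=[j]$) satisfy the second condition. The latter case is \cite[Corollary 2]{YG}. Of the next two statements, the first is \cite[Corollary 1]{YG}, and the second is not in \cite{YG}.

\begin{corollary}[Optimal DoF for Three Cells and for $d=K-1$]\label{cor:more}
Orthogonal access attains $d_\sym$ in (a) every network with $K=3$, and (b) every $(K,K-1)$-regular network with Rayleigh fading, where $d_\sym=\frac2K$.
\end{corollary}
\begin{proof}See Appendix G.\end{proof}

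\section{Discussion}
The known optimality results for this model rest on two facts: a receiver pays only for the rounds it hears, and a transmitter it cannot hear does not know its message.

We do not decide whether $\frac2{d+1}$ is optimal for $3\le d\le K-2$, a question also left open in \cite{YG}; see \cite{EG2} for linear schemes with $d=3$. The obvious extension of Theorem~\ref{thm:wyner}, that $d+1$ consecutive receivers share at most two DoF, is false. Take $d=3$ and $K\ge6$, with symbols $a$, $b$, $(c,c')$, $e$ for Receivers $1,2,3,4$. Using repetition as in \cite{NA,YG}, send $(X_2,X_3,X_6)=(b,c,e)$ in one slot and $(X_1,X_4,X_5)=(a,c,c')$ in the next. Receivers 1 and 4 each see their symbol alone in one slot. Receivers 2 and 3 each see $c$ alone in one slot and cancel it in the other. Five symbols are delivered in two slots.

\appendix
\subsection{Proof of Lemma~\ref{lem:tones}}
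Give each link of each round its own independently coded symbol of power $P/N$. For the first claim, use one slot per round.

For the second, fix distinct $z_1,\dots,z_N$ on the unit circle. In slots $t=0,\dots,\ell-1$, send every symbol of round $s$ multiplied by $z_s^t$. The gains are constant over these slots, so Receiver $j$ gets $\sum_sc_sz_s^t+Z_j(t)$, where $s$ runs over the at most $\ell$ rounds it hears. These tones are linearly independent (Vandermonde), so a fixed linear map recovers each $c_s$ up to noise of fixed variance. If round $s$ contains the link $i\to j$ with symbol $x$, then $c_s=h_{ji}x$.

In both cases each receiver has $m$ interference-free scalar fading channels per frame. Each supports the rate $\E\log(1+\gamma|h|^2P)$ for a constant $\gamma>0$. As $h\ne0$ almost surely, this is one DoF by Fatou's lemma.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:reg}}
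For $d\le K-1$ and $s\in[K]$, let round $s$ consist of the links $s\to s$ and $s-1\to s-d$. It is a round because $s-1\notin\Tc_s$ and $s\notin\Tc_{s-d}$. Receiver $j$ is served by rounds $j$ and $j+d$, and hears only rounds $j,\dots,j+d$. Apply Lemma~\ref{lem:tones} with $m=2$ and $\ell=d+1$. For $d=K$, use $K$ rounds of one link each.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:obs}}
Consider reliable codes of length $n$, and let $V$ denote the messages outside the list. The gains into other receivers are independent of $(W_k,Y_k,H_k)$, so Fano's inequality gives $H(W_k|Y_k,H_k)=o(n)$. Since Receiver $k_r$ can be imitated,
\[
H(W_{k_r}\mid O,G,V,W_{k_1},\dots,W_{k_{r-1}})\le H(W_{k_r}\mid Y_{k_r},H_{k_r})=o(n).
\]
Summing over $r$ with the chain rule yields
\[
n\sum_{r}R_{k_r}-o(n)\le I(W_{k_1},\dots,W_{k_p};O\mid G,V)\le h(O|G)-h(\bar Z).
\]
Given $G$, each of the $nM$ entries of $O$ has second moment at most $KP\|G(t)\|^2+O(1)$. Since $\E\log(1+|h|^2)<\infty$, the Gaussian entropy bound gives $h(O|G)\le n(M\log P+O(1))$. Finally, $h(\bar Z)$ is $n$ times a finite constant.\hfill$\blacksquare$

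\subsection{Proof of Theorem~\ref{thm:wyner}}
Let $K\ge3$. By symmetry it suffices to consider Receivers $1,2,3$. Take the two-antenna observer
\[
O_1=g_1X_1+g_2X_2+\bar Z_1,\qquad O_2=g_3X_3+g_4X_4+\bar Z_2,
\]
where $X_4=X_1$ if $K=3$. The gains $g_1,\dots,g_4$ are independent. The noises have unit variance and correlation $-\frac12$, so their covariance is nonsingular and $\bar Z_1+\bar Z_2$ also has unit variance.

The two antennas imitate Receivers 1 and 3. By \eqref{eq:key}, neither $X_1$ nor $X_4$ depends on $W_2$. Without $W_2$, the observer can therefore form
\[
O_1+O_2-g_1X_1-g_4X_4=g_2X_2+g_3X_3+(\bar Z_1+\bar Z_2),
\]
which imitates Receiver 2. Lemma~\ref{lem:obs}, applied to the list $(1,3,2)$, gives $R_1+R_2+R_3\le2\log P+O(1)$. Theorem~\ref{thm:reg} attains $\frac23$. The case $K=2$ is fully connected and falls under Theorem~\ref{thm:tdma}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:tdma}}
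Suppose that $\Tc_1\supseteq\dots\supseteq\Tc_p$, and let the observer be Receiver 1. It imitates Receiver $r$ by subtracting the signals of the transmitters in $\Tc_1\setminus\Tc_r$. These lie in none of $\Tc_r,\dots,\Tc_p$, so by \eqref{eq:key} their signals do not depend on $W_r,\dots,W_p$. Lemma~\ref{lem:obs} gives
\begin{equation}\label{eq:chain}
R_1+\dots+R_p\le\log P+O(1).
\end{equation}
Time division achieves $\frac1K$, so the case $p=K$ shows that 2) implies 1). If 2) fails, choose $i\in\Tc_j\setminus\Tc_k$ and $i'\in\Tc_k\setminus\Tc_j$. The round $\{i\to j,\ i'\to k\}$ and $K-2$ single links achieve $\frac1{K-1}$, so 1) fails.

The demand graph has an arc from Receiver $k$ to $W_j$ exactly when $\Tc_j\not\subseteq\Tc_k$. Two incomparable sets thus give a cycle. If 2) holds, every such arc has $|\Tc_j|>|\Tc_k|$, so there is no cycle.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:arb}}
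For each $s$ and $j\in\Pc_s$, link Receiver $j$ to a transmitter of $\Dc_j(\Pc_s)$ outside the union in \eqref{eq:A}. These links form a round that serves $\Pc_s$, and Receiver $k$ does not hear it if $A_{ks}=1$. Apply Lemma~\ref{lem:tones} with $\ell=N-q$.\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:more}}
(a) If all three pairs of transmit sets are comparable, Theorem~\ref{thm:tdma} applies. If one pair is comparable and another is not, then \eqref{eq:chain} gives $d_\sym\le\frac12$, which two rounds attain. If no pair is comparable, the sets are the three singletons or the three two-element subsets of $[3]$. In the first case one round attains $d_\sym=1$. In the second, the three rounds of Appendix B attain the bound $\frac23$ of Theorem~\ref{thm:wyner}.

(b) The $K$ rounds of Appendix B achieve $\frac2K$ by orthogonal access. Take a two-antenna observer with i.i.d.\ Rayleigh gains and independent unit noises. Receiver $k$ misses exactly one transmitter, say $i$. In each block, choose a unit vector $u$ that is orthogonal to column $i$ of $G$ and depends only on that column. Then $u^*O$ contains no $X_i$. By unitary invariance, its other gains are i.i.d.\ Rayleigh and its noise has unit variance. Every receiver is thus imitated, and Lemma~\ref{lem:obs} gives $d_\sym\le\frac2K$.\hfill$\blacksquare$

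\subsection{Fixed Block Boundaries}
This appendix supports Remark~\ref{rem:rigid} and is not used elsewhere. A \emph{linear scheme} spans $B$ blocks of length $\tau$, so $n=B\tau$ slots, and each message is a vector $w_j\in\CC^m$. Each $X_i$ is a fixed linear function of the messages known to Transmitter $i$, and the noiseless signal at Receiver $j$ must determine $w_j$ almost surely.

\begin{proposition}
Let a $(K,d)$-regular network with $d<K$ have blocks of length exactly $\tau$.
\begin{enumerate}
\item With $L=\lfloor K\tau/(d+1)\rfloor$, we have $d_\sym\ge\frac{2L}{K\tau}$.
\item If $d=2$ and $3\nmid K\tau$, every linear scheme has $\frac mn\le\frac23-\frac1{45K\tau}$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) List round $s$ of Appendix B exactly $\lfloor sL/K\rfloor-\lfloor(s-1)L/K\rfloor$ times. Any $d+1$ cyclically consecutive multiplicities sum to at most $\lceil(d+1)L/K\rceil\le\tau$, so the tone scheme fits in one block. Shift the multiplicities cyclically over $K$ blocks. Each round is then used $L$ times, and each receiver gets $2L$ symbols.

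2) Receiver $j$ sees $DX_j+D'X_{j+1}$, where $D$ and $D'$ act as scalars on each block. Let $U_j$ be the image of $w_{j-1}$ in $X_j$, and $V_j$ the image of $w_{j+1}$ in $X_{j+1}$. The interference spans $DU_j+D'V_j$, and the desired signal lies in $DV_{j-1}+D'U_{j+1}$. With $r=n-m$, decodability gives
\begin{equation}\label{eq:lin}
\dim(DU_j+D'V_j)\le r,\qquad m\le\dim V_{j-1}+\dim U_{j+1}.
\end{equation}
The first inequality holds for all $D,D'$, since minors that vanish almost surely vanish identically. Put $\delta=2r-m=2n-3m$. By \eqref{eq:lin}, all $U_j$ and $V_j$ have dimension between $r-\delta$ and $r$.

Let $D_\epsilon$ multiply block $b$ by $\epsilon^b$, and let $S_j=\lim_{\epsilon\to0}D_\epsilon U_j$. An echelon basis of $U_j$ shows that this limit exists, has dimension $\dim U_j$, and is a direct sum of subspaces $S_{j,b}$ of the individual blocks. Rank cannot increase in a limit, so $\dim(S_j+V_j)\le r$. Also $\dim(U_j+V_j)\le r$. Modulo $S_j$, the space $V_j$ therefore has dimension at most $\delta$, and $U_j$ has dimension at most $2\delta$.

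The signal space at Receiver $j$ has dimension at least $m+\dim U_j\ge n-\delta$, and lies in $D(V_{j-1}+U_j)+D'(V_j+U_{j+1})$. The spaces $S_j$ are invariant under $D$ and $D'$, so $\dim(S_{j-1}+S_j+S_{j+1})\ge n-7\delta$. Let $\sigma_{j,b}=\dim S_{j-1,b}+\dim S_{j,b}+\dim S_{j+1,b}$. Then
\[
\sum_b\min(\sigma_{j,b},\tau)\ge n-7\delta,\qquad\sum_b\sigma_{j,b}\le3r=n+\delta,
\]
whence $\sum_b|\sigma_{j,b}-\tau|\le15\delta$. For each $b$, the sum $\sum_j\sigma_{j,b}$ is a multiple of 3 while $K\tau$ is not, so $\sigma_{j,b}\ne\tau$ for some $j$. Thus $B\le15K\delta$, and $\frac mn=\frac23-\frac\delta{3n}\le\frac23-\frac1{45K\tau}$.
\end{proof}

\end{document}
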